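\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\px}{\partial_x}
\newcommand{\lap}{\lessapprox}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The dispersion generalized Benjamin--Ono equation]
{Global well-posedness of the dispersion generalized Benjamin--Ono
equation in $H^s$ for $s>(7-8\alpha)/10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the equation
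\[
\partial_tu+|D|^\al\px u+\px(u^2/2)=0,\qquad 1<\al<2,
\]
is globally well-posed for real data in $H^s(\R)$, $(7-8\al)/10<s<0$.
After a renormalization, we compare each frequency block of the solution
with an integrable flow whose linearization grows at most linearly in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study real-valued solutions of the initial-value problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu+|D|^\al\px u+\px(u^2/2)=0\text{ on }\R_t\times\R_x;\\
u(0)=\phi,
\end{cases}
\end{equation}
where $1<\al<2$ and $D=-i\px$. Write $H^s_r$ for the real elements of
$H^s(\R)$, and $H^\infty_r=\bigcap_sH^s_r$. Herr, Ionescu, Kenig and Koch
\cite{HIKK} proved that each $\phi\in H^\infty_r$ has a unique solution
$\mathcal S^\infty(\phi)\in C(\R:H^\infty_r)$, and that on bounded time
intervals $\mathcal S^\infty$ extends continuously to $H^0_r$. We extend it
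to Sobolev spaces of negative order.

\begin{theorem}\label{main}
Assume $\al\in(1,2)$, $T>0$, and
\[
\frac{7-8\al}{10}<s<0 .
\]

(a) If $\phi\in H^\infty_r$ and $\|\phi\|_{H^s}\le R$, then
$\|\mathcal S^\infty(\phi)(t)\|_{H^s}\le C(\al,s,R,T)$ for $|t|\le T$.

(b) The map $\mathcal S^\infty$ has a unique continuous extension
\[
\mathcal S^s_T:H^s_r\to C([-T,T]:H^s_r).
\]
\end{theorem}

The limiting cases $\al=1$ and $\al=2$ are completely integrable. The
Benjamin--Ono equation is globally well-posed for $s>-1/2$ \cite{KLV}. The
KdV equation is globally well-posed for $s\ge-1$ \cite{KV} and ill-posed for
$s<-1$ \cite{Mo}.

For $1<\al<2$, low-high interactions rule out Picard iteration in $H^s$
\cite{MST}. Herr \cite{He} proved local well-posedness for
$s>\frac34(1-\al)$ under a condition on the low frequencies. Without that
condition Guo \cite{Gu} reached $s>2-\al$, and \cite{HIKK} reached $s=0$.
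The closest result to ours is that of Ai and Liu \cite{AL}, who proved local
well-posedness in $H^s_r$ for $s>\frac34(1-\al)$. See also \cite{CCR} for
Fourier--Lebesgue spaces. Theorem \ref{main} is global in time, and it lowers
the exponent of \cite{AL} by $(\al+1)/20$. As $\al\to1$ the exponent moves
from $0$ to $-1/10$, and as $\al\to2$ from $-3/4$ to $-9/10$. For $\al>3/2$
all finite real measures are admissible data.

The exponent $\frac34(1-\al)$ marks a change in the dynamics. Rescale the
part of the solution at frequency $N$ to frequency $1$. It then has size
$\ep=N^{1/2-\al-s}$ in $L^2$ and has to be followed for a time $N^{\al+1}$.
As for KdV \cite{CCT}, it obeys approximately a cubic Schr\"odinger equation,
whose nonlinear time scale is $\ep^{-4}$. When $s<\frac34(1-\al)$, the number
$J=\ep^4N^{\al+1}$ of nonlinear times is a positive power of $N$, and
Gronwall's inequality bounds differences of solutions only up to a factor
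$e^{CJ}$.

For $\al>1$ the cubic term is defocusing. We show that during each nonlinear
time a renormalized frequency block follows, with relative error $\ep^2$, a
defocusing flow of AKNS type \cite{AKNS} with the same dispersion relation.
We also show that such a flow amplifies errors by at most $CJ$. The argument
therefore closes when $J^2\ep^2\ll1$, which is the condition
$s>(7-8\al)/10$.

We do not claim that this exponent is optimal. The low frequency mean flow
generated by the high frequencies remains finite down to $s=-\al/2$, which is
the sharp exponent for KdV. It is natural to ask whether Theorem \ref{main}
holds for all $s\ge-\al/2$. We neither prove nor disprove this.

Several tools come from earlier work. The gauge transform descends from
\cite{Ta,HIKK,AL}, and frequency dependent time intervals from
\cite{KT,IKT}. Corrected densities and interaction Morawetz identities are
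used as in \cite{PV,IT}. A different way of removing high-high to low
interactions appears in \cite{CCR}, and flows generated by functions of a Lax
operator are central in \cite{KV,HKV}.

In section \ref{reduction} we reduce the theorem to two estimates for smooth
solutions. In section \ref{renorm} we remove the mean flow. Sections
\ref{spaces} and \ref{multi} contain the normed spaces and the multilinear
estimates, and section \ref{gauge} the gauge transform. The first estimate is
proved in section \ref{apriori}. Section \ref{model}, which is independent of
the others, treats the integrable flow. The second estimate is proved in
section \ref{last}.

\section{Reduction to estimates on smooth solutions}\label{reduction}

Put $\sigma=-s$ and $\beta=\al-1/2-\sigma$. The lower bound on $s$ reads
$5\beta>\al+1$, and it implies $\sigma<9/10$ and $2\sigma<\al$. Fix
$\de\in(0,(\al-1)/100)$ such that
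\begin{equation}\label{delta}
(5-10\de)\beta>\al+1 .
\end{equation}
The letters $K,M,N,\kappa$ denote dyadic numbers $\ge1$. Let
$\chi:\R\to[0,1]$ be smooth, even, equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. Let $S_N=\chi(D/N)$ and $P_N=S_N-S_{N/2}$, and let $P_N^+$ be the
positive frequency part of $P_N$. Define
\[
A_N=\ep_0\max(1,N/\kappa)^\sigma,\qquad \ep_N=N^{1/2-\al}A_N .
\]
Implicit constants depend only on $\al$ and $\sigma$. The small constant
$\ep_0=\ep_0(\al,\sigma)$ is chosen last.

\begin{proposition}\label{P1}
Assume $\phi\in H^\infty_r$ and
\begin{equation}\label{small}
\|S_N\phi\|_{L^2}\le\ep_0A_N\quad\text{for all }N.
\end{equation}
Then $u=\mathcal S^\infty(\phi)$ satisfies, for $N\ge\kappa$ and
$0\le t\le\kappa^{5\sigma}$,
\begin{equation}\label{energy}
\|S_Nu(t)\|_{L^2}^2\le\|S_N\phi\|_{L^2}^2+\ep_N^{1/2}A_N^2 .
\end{equation}
\end{proposition}

\begin{proposition}\label{P2}
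Assume $\sigma\ge\frac34(\al-1)$. Let $\phi,\phi'\in H^\infty_r$ satisfy
\eqref{small} with $\kappa=1$, and let $\widehat\phi=\widehat{\phi'}$ on
$[-2,2]$. Then the corresponding solutions satisfy, for $N\ge2K$,
\[
\sup_{t\in[0,1]}\|S_K(u-u')(t)\|_{L^2}\lesssim
\ep_0^{-1}N^{\al-1/2}\|\phi-\phi'\|_{H^{-\sigma}}+K^{1/2}N^{2\sigma-\al}.
\]
\end{proposition}

We deduce Theorem \ref{main}. By the symmetry $(t,x)\mapsto(-t,-x)$ we only
consider $t\ge0$. Let $\|\phi\|_{H^s}\le R$. For dyadic $\lambda\le1$, the
solution $\lambda^\al u(\lambda^{\al+1}t,\lambda x)$ has data $\phi_\lambda$
with $\|S_N\phi_\lambda\|_{L^2}\lesssim R\lambda^\beta N^\sigma$. So for small
$\lambda$ it satisfies \eqref{small} with
$\kappa^\sigma\approx\ep_0^2R^{-1}\lambda^{-\beta}$. In the original variables
Proposition \ref{P1} then covers a time $c(R)\lambda^{\al+1-5\beta}$, which
exceeds $T$ if $\lambda$ is small. Hence
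\[
\|S_Nu(t)\|_{L^2}^2\le\|S_N\phi\|_{L^2}^2+C(R,T)N^{2\sigma-\beta/2}
\]
for $t\in[0,T]$ and $N\ge N_0(R,T)$. Multiplying by $N^{-2\sigma}$ and summing
over $N\ge K\ge N_0$ gives
\begin{equation}\label{tails}
\int\frac{|\widehat u(t,\xi)|^2}{(K+|\xi|)^{2\sigma}}\,d\xi\lesssim
\int\frac{|\widehat\phi(\xi)|^2}{(K+|\xi|)^{2\sigma}}\,d\xi+C(R,T)K^{-\beta/2}.
\end{equation}
This proves (a).

For (b), let $\phi_n\in H^\infty_r$ converge in $H^s$. We must show that the
solutions $u_n$ form a Cauchy sequence in $C([0,T]:H^s)$. By \eqref{tails} it
suffices to show this for $S_Ku_n$ with $K$ fixed. For that purpose we may
increase $\sigma$ to $\frac34(\al-1)$ if it is smaller. By (a), scaling, and
subdivision of the time interval, we may also assume that $T=1$ and that
\eqref{small} holds with $\kappa=1$. Let $u_n^M=\mathcal S^\infty(S_M\phi_n)$.
As $M\to\infty$, $\phi_n-S_M\phi_n\to0$ in $H^s$ uniformly in $n$. Since
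$2\sigma<\al$, Proposition \ref{P2} shows that $S_K(u_n-u_n^M)\to0$ uniformly
in $n$ and $t$. For fixed $M$ the data $S_M\phi_n$ converge in $L^2$, so
$u_n^M$ converges in $C([0,1]:L^2)$ by \cite{HIKK}. This proves (b).

\section{Renormalization of the mean flow}\label{renorm}

Let $\omega(\xi)=-\xi|\xi|^\al$, $v=-\omega'$, $\LL=\partial_t-i\omega(D)$, and
\[
\Omega(\xi_1,\xi_2)=\omega(\xi_1)+\omega(\xi_2)-\omega(\xi_1+\xi_2).
\]
To work in \emph{$N$-units} means to replace $u$ by
$N^{-\al}u(N^{-\al-1}t,N^{-1}x)$, and to rescale all other quantities
accordingly. Subscripts still refer to the original frequencies. Thus $S_N$
becomes $\chi(D)$, and $A_N$ becomes $\ep=\ep_N$. Unless we say otherwise,
statements about the scale $N$ are made in $N$-units. We write $N'\sim N$ if
$N'/N$ and $N/N'$ are bounded by a fixed constant, and $g^y=g(\cdot+y)$ for a
translate in $x$. The spectrum of a function is the support of its Fourier
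transform in $x$.

Let $\Lambda_m(f_1,\dots,f_k)$ be the multilinear Fourier multiplier with
symbol $m$. We write $\Lambda_m(f)$ if all the arguments equal $f$, and
$\xi=\xi_1+\dots+\xi_k$. For $j=0,1$ let $\A^j$ be the class of symbols which
agree locally with Fourier transforms of finite measures with finite $j$-th
moment. If $m\in\A^0$ and the spectra are bounded, $\Lambda_m$ is a
superposition of products of translates. The algebra $\A^1$ contains the
smooth functions and $|\eta|^\al$ for every linear form $\eta$. By Wiener's
lemma it is closed under division by nonvanishing elements. If $m\in\A^1$
vanishes on a subspace $\{l_1=\dots=l_n=0\}$, then Taylor's formula gives
\begin{equation}\label{had}
m=l_1m_1+\dots+l_nm_n,\qquad m_j\in\A^0 .
\end{equation}
Let $\mathcal D$ and $\mathcal H$ be the sets of permutations of
$(a,-a,a,-a)$ and of $(a,a,a,-3a)$ respectively, with $a\ne0$.

We will define real functions $\mu_M$, the mean flows, and set
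\[
U_N=S_N\Big(u-\sum_{M>ZN}\mu_M\Big),\qquad Z=2^{30}.
\]
For $N'\ge2N$ we then have
\begin{equation}\label{change}
U_N=S_NU_{N'}-\sum_{ZN<M\le ZN'}S_N\mu_M .
\end{equation}
Writing $u^2$ as a telescoping sum gives
\begin{equation}\label{UN}
\begin{gathered}
\LL U_N+\tfrac12\px S_N(U_{ZN}^2)=F_N:=-\sum_{M>ZN}S_N\mathcal E_M,\\
\mathcal E_M=\LL\mu_M+\tfrac12\px(U_M^2-U_{M/2}^2).
\end{gathered}
\end{equation}

A \emph{monomial} of degree $k$ at scale $N$ is an expression
$\Lambda_m(U_{N_1},\dots,U_{N_k})$, where $N_j\sim N$, $m\in\A^0$ is
independent of $N$, and at least two of the $|\xi_j|$ exceed $2^{-8}$ on the
support of $m$. A \emph{forcing term} is an expression
$\Lambda_m(F_{N'},U_{N'},\dots,U_{N'})$ with at least two arguments,
$m\in\A^0$ and $N'\sim N$. Fix an even Schwartz function $k_*\ge0$ with
integral $1$ and spectrum in $[-1/32,1/32]$. We look for $\mu_N$, and for a
corrected mass density $\rho_N$, in the form
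\begin{equation}\label{mu}
\begin{split}
\mu_N&=\Lambda_{m_2}(U_{2N})+\Lambda_{m_3}(U_{Z^2N})+\Lambda_{m_4}(U_{Z^4N}),\\
\rho_N&=k_**U_N^2+\Lambda_{m_3'}(U_{Z^2N})+\Lambda_{m_4'}(U_{Z^4N}),
\end{split}
\end{equation}
where each $\Lambda$ is a monomial of the indicated degree.

\begin{lemma}\label{Lren}
The symbols can be chosen so that the following holds. Let $u$ be an
$H^\infty_r$ solution with $\|S_Nu\|_{L^2}\le2\ep$ at every scale $N$. Then the
equations for the $\mu_N$ have a unique small solution, and
\begin{equation}\label{fixed}
\|\mu_N\|_{L^1}+\|U_N-S_Nu\|_{L^2}\lesssim\ep^2 .
\end{equation}
Moreover, for some $j\in\A^0$, the function
\[
\partial_t\rho_N+\px k_**\big(\Lambda_j(U_N,U_N)+\tfrac23U_N^3\big)
\]
has the form $R+\px R'$, and so does $\mathcal E_N$ at frequencies
$|\xi|\le1/64$. Here $R'$ is a sum of monomials of degree $\ge3$, and $R$ is a
sum of forcing terms, monomials of degree $\ge5$, and a quartic monomial whose
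symbol is in $\A^1$ and vanishes on $\mathcal D$ and near $\mathcal H$.
\end{lemma}

\begin{proof}
Call a monomial with symbol in $\A^1$ \emph{even} if the symbol is real and
even, and \emph{odd} if it is purely imaginary and odd. The monomials in
\eqref{mu} will be even. We use two rules. First, by \eqref{change}, the
arguments of a monomial can all be replaced by a single $U_{N'}$, at the cost
of monomials of higher degree and the same parity. Second, for an even
monomial with symmetric symbol, and $\Omega_k=\sum\omega(\xi_j)$,
\[
\partial_t\Lambda_m(U_{N'})=\Lambda_{i\Omega_km}(U_{N'})
+k\Lambda_m(\LL U_{N'},U_{N'},\dots,U_{N'}).
\]
By \eqref{UN} the last term is an odd monomial of degree $k+1$ plus a forcing
term. Each use of this rule at most halves the lower bound for the two largest
frequencies.

{\bf Step 1: quadratic terms.} Let
\[
m_2=-\frac{\xi\,\chi(64\xi)}{2\Omega(\xi_1,\xi_2)}
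\big[\chi(\xi_1)\chi(\xi_2)-\chi(2\xi_1)\chi(2\xi_2)\big].
\]
On its support $|\xi_1|,|\xi_2|\ge2/5$, and $\Omega/\xi$ is $|\xi|^\al$ plus a
smooth function and does not vanish. So $m_2\in\A^1$, and $m_2$ cancels the
quadratic part of $\mathcal E_N$ for $|\xi|\le1/64$. The rest of
$U_N^2-U_{N/2}^2$ goes into $R'$, by \eqref{change}.

For $\rho_N$ let $j=\int_0^1v(\vartheta\xi_1-(1-\vartheta)\xi_2)\,d\vartheta$.
Then
\[
\partial_tU_N^2+\px\big(\Lambda_j(U_N)+\tfrac23U_N^3\big)
=U_N\px\big(U_N^2-S_N(U_{ZN}^2)\big)+2U_NF_N .
\]
In terms of $U_{ZN}$, the cubic symbol on the right vanishes if all
$|\xi_j|\le1/2$. After convolution with $k_*$, two frequencies therefore exceed
$1/5$. In both cases we are left with forcing terms and odd monomials of
degree $\ge3$. The remaining steps are the same for $\mu_N$ and $\rho_N$,
because $\LL-\partial_t=\px|D|^\al$ only contributes to $\px R'$.

{\bf Step 2: cubic terms.} Write them as $\Lambda_{in_3}(U_{Z^2N})$, with $n_3$
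real, odd and symmetric. On the plane $\xi=0$ the symbol $n_3$ is smooth. By
oddness and symmetry it vanishes there whenever some $\xi_j=0$. On this plane
$\Omega_3$ has no other zeros, and near $\xi_3=0\neq\xi_1$ the quotient
$\Omega_3/\xi_3$ is a nonvanishing element of $\A^1$. Hence $-n_3/\Omega_3$
extends from the plane to a real, even, symmetric $m_3\in\A^1$, supported close
to the support of $n_3$. By \eqref{had}, $n_3+\Omega_3m_3$ is $\xi$ times an
element of $\A^0$, so it contributes to $\px R'$.

{\bf Step 3: quartic terms.} Write them as $\Lambda_{in_4}(U_{Z^4N})$, with
$n_4\in\A^1$ real, odd and symmetric. This symbol depends only on the symbols
already chosen. It vanishes on $\mathcal D$, since the negative of a point of
$\mathcal D$ is a permutation of it. On $\mathcal H$ we have $\Omega_4\neq0$.
We take for $m_4$ the product of $-n_4/\Omega_4$ and an even symmetric cutoff
equal to $1$ near $\mathcal H$.

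{\bf Step 4: solving the equations.} If $M=\lambda N\ge N$, passing from
$M$-units to $N$-units multiplies $\|\mu_M\|_{L^1}$ by $\lambda^{\al-1}$. Also
$\ep_M\le\lambda^{-\beta}\ep_N$, so
$\lambda^{\al-1}\ep_M^2\le\lambda^{2\sigma-\al}\ep_N^2$, which is summable.
Thus at each time \eqref{mu} is a contraction on a ball for the norm
$\sup_N\ep_N^{-2}\|\mu_N\|_{L^1}$, and \eqref{fixed} follows.

Every monomial has two high frequency arguments. So, in the original units, a
bound $\|\mu_N\|_{L^1}\le C_uN^{-a}$ with $a>0$ implies the same bound with
$2a$. Hence $\mu_N$ decays rapidly in $N$. The fixed point depends smoothly on
$u$, and differentiating \eqref{mu} gives the same decay for its derivatives
in $t$ or in a parameter. This justifies \eqref{UN}.
\end{proof}

We also need primitives. Let $\px^{-1}=\int_{-\infty}^x$, fix $\Phi^0$ with
$\px\Phi^0=\phi$, and set
\[
\Phi_N=S_N\Big(\Phi^0-\int_0^t(|D|^\al u+u^2/2)\,dt'
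-\sum_{M>ZN}\px^{-1}\mu_M\Big).
\]
Then $\px\Phi_N=U_N$, and
\begin{equation}\label{Phi}
\partial_t\Phi_N+|D|^\al U_N=-\tfrac12S_N(U_{ZN}^2)+\px^{-1}F_N .
\end{equation}

\section{The normed spaces}\label{spaces}

Let $T=\kappa^{5\sigma}$ in the original units. At scale $N$ put
\[
\nu=(\ep/\ep_0)^{2-2\de},\qquad \mathfrak l=|\log\ep|,
\qquad\text{so that}\quad \ep^2\nu^{-1}\le\ep^{2\de}.
\]
We write $X\lap Y$ for $X\lesssim\mathfrak l^CY$. An \emph{$N$-interval} is a
subinterval of $[0,T]$ whose length in $N$-units is at most $\nu^{-2}$. By
\eqref{delta}, for $M=\lambda N\ge N$ it is a union of $O(\lambda^\beta)$
$M$-intervals. For $N'\sim N$ it is a union of $O(1)$ $N'$-intervals, a fact
that we use without comment. Space-time norms are taken on $I\times\R$, where
$I$ is an $N$-interval.

A \emph{free solution} is a function $\zeta=e^{it\omega(D)}\zeta_0$, and we
write $\|\zeta\|=\|\zeta_0\|_{L^2}$. An \emph{atom} is a function
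$\sum\mathbf 1_{I_j}\zeta_j$, where the $I_j$ are disjoint intervals and the
$\zeta_j$ are free solutions with $\sum\|\zeta_j\|^2\le1$. Let $\|z\|_{V^2}$ be
the sum of $\|z\|_{L^\infty L^2}$ and the $2$-variation of $e^{-it\omega(D)}z$
in $L^2$. Let $\|E\|_*$ be the supremum of
$|\int_I\langle E,\zeta\rangle\,dt|$ over all atoms. Then
\begin{equation}\label{duh}
\|z\|_{V^2}\lesssim\|z(t_0)\|_{L^2}+\|\LL z\|_* .
\end{equation}
We recall from \cite[Proposition 2.5]{HHK} that a continuous $z$ with
$\|z\|_{V^2}\le1$ has a decomposition
\begin{equation}\label{atoms}
z=C\sum_{n\ge0}z_n,\qquad z_n\text{ atoms},\qquad
\|z_n\|_{L^\infty L^2}\lesssim2^{-n}.
\end{equation}

For $z$ with spectrum in $[1/8,8]$, a real phase $\Theta$ and an amplitude $a$,
both defined for $\xi\in[1/9,9]$, let
\[
\G_az=\frac1{2\pi}\int e^{ix\xi+i\Theta(t,x,\xi)}a(t,x,\xi)\widehat z(t,\xi)\,d\xi,
\qquad \G=\G_1 .
\]
Let $k_0=\lceil10/\de\rceil$. We call $a$ \emph{bounded} if
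$|\partial_\xi^ka|\le1$ for $k\le k_0$. We require of the phase that, for
$t,t'\in I$ and all $k$,
\begin{equation}\label{phase}
|\partial_\xi^k\Theta(t,x,\xi)-\partial_\xi^k\Theta(t',x',\xi)|
\lesssim_k(1+|t-t'|+|x-x'|)^{1/2}.
\end{equation}
A \emph{wave} of scale $N$ is a translate of $\G_a\zeta$, where $\zeta$ is a
free solution, $a$ is bounded and \eqref{phase} holds.

\begin{lemma}\label{Lwave}
Let $f,f'$ be waves of scales $\sim N$, possibly with different phases, and
let $\|\zeta\|=\|\zeta'\|=1$.

(a) $f$ is bounded in $L^\infty L^2$, $L^\infty_{t,x}$, $L^4L^\infty$ and
$L^6_{t,x}$.

(b) If the spectra of $\zeta,\zeta'$ lie in intervals of length $\Delta$ at
distance $\gtrsim\Delta$, then $\|ff'\|_{L^2}\lesssim\Delta^{-1/2}$.

(c) Let $\lambda\ge2^{10}$. Let $g$ be a wave of scale $N/\lambda$, or a time
independent function with spectrum in $[-16/\lambda,16/\lambda]$, normalized
in $L^2_x$. Then $\|fg\|_{L^2}\lesssim\lambda^{\de/2}$.
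\end{lemma}

\begin{proof}
Insert a smooth cutoff to an interval $Q$ of length $\Delta\lesssim1$ in the
operator $\mathcal T:\zeta_0\mapsto f$. Let $(t,x)$ be the difference of two
space-time points, and $R=1+|t|+|x|$. The kernel $K$ of
$\mathcal T\mathcal T^*$ is $\int e^{ix\xi+it\omega}B\,d\xi$, where
$|\partial_\xi^kB|\lesssim(\Delta^{-1}+R^{1/2})^k$. Integration by parts gives
\begin{equation}\label{kernel}
|K|\lesssim\Delta\Big(1+\frac{\dist(x,tv(Q))}{\Delta^{-1}+R^{1/2}}\Big)^{-k_0}.
\end{equation}
For $t=0$ this gives the $L^2$ bound. Summing over intervals of length
$R^{-1/2}$ gives $|K|\lesssim|t|^{-1/2}$, and (a) follows in the usual way.

For (b) and (c), regard the product as a linear operator $\mathcal B$ on
$L^2(\R^2)$. The kernel of $\mathcal B\mathcal B^*$ is the product of the two
kernels. In (b), fix $v_0\in v(Q)$. One of the two distances in \eqref{kernel}
is $\gtrsim d:=\Delta|t|+|x-tv_0|$, and $R\lesssim1+d/\Delta$. So the product
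is $O(\Delta^2(1+\Delta d)^{-k_0/2})$. Its integral is $O(\Delta^{-1})$, and
Schur's test applies.

In (c) the two ranges of velocities are separated, so the product of the
kernels is $O(\lambda^{-1}(1+R/\lambda)^{-k_0/2})$. Tile the plane with squares
of side $\lambda^{1+\de}$. The pairs of nonadjacent squares contribute $O(1)$,
by Schur's test. The restriction of $\mathcal B$ to one square has squared norm
$\lesssim\lambda^{-1}\lambda^{1+\de}$, by the Cauchy--Schwarz inequality in the
frequency of $g$ and the $L^\infty L^2$ bound for $f$.
\end{proof}

We now fix the phase at scale $N$. Let $N_1=2^{10}N$, $N_2=ZN_1$, and
\begin{equation}\label{Theta}
\Psi=\chi(2^{13}D)\Phi_{N_2},\qquad \ell=\px\Psi,\qquad
\Theta=-\frac{\xi}{v(\xi)}\big[\Psi(t,x)-\Psi_0(x-v(\xi)t)\big].
\end{equation}
For Proposition \ref{P1} we take $\Psi_0=0$ and $\varsigma=0$. For Proposition
\ref{P2}, where $\kappa=1$, we take
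\[
\Psi_0=\chi(2^{20}N^{\al+1}D)\Phi^0,\qquad \varsigma=\ep_0^2N^{-3\al/2}.
\]
Sections \ref{spaces}--\ref{apriori} apply to both choices. In the second case
$t\le N^{\al+1}$, and \eqref{small} gives
$|\px^{k+1}\Psi_0|\lesssim\varsigma N^{-k(\al+1)}$. The term with $\Psi_0$
satisfies \eqref{phase}, and
\begin{equation}\label{vs}
\varsigma\le\ep^2,\qquad \varsigma|I|^{1/2}\le\ep_0^2N^{1/2-\al}\le\ep .
\end{equation}

We call $a$ \emph{admissible} if $a$ and $a'=\px a+ia\px\Theta$ are bounded and
$\|\G_{a'}\zeta\|_{L^2_{t,x}}\le\|\zeta\|$ for all free solutions. Let
$\|\cdot\|_{W_N}$ be the atomic norm generated by the following functions:
\begin{itemize}
\item translates of $\G_a\zeta$, where $a$ is admissible and $\zeta$ is an atom;
\item functions $r$ with $\|r\|_{L^2H^1}+\|r\|_{L^\infty H^1}\le1$.
\end{itemize}
Superpositions by finite measures are allowed. To measure functions that travel
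more slowly than the waves of higher frequency, we use
\[
\|g\|_{\Sigma_N}=\|g\|_{L^\infty L^2}+\|g\|_{L^\infty_{t,x}}
+\sup\lambda^{\al/2-\de}\|g^y\,\G\zeta\|_{L^2(I'\times\R)} .
\]
The supremum is over $y\in\R$, scales $M=\lambda N\ge2^{12}N$, $M$-intervals
$I'\subset I$, and waves $\G\zeta$ of scale $M$, with the phase \eqref{Theta}
of that scale and $\|\zeta\|=1$. When we change units, both norms are rescaled
like the norm of $L^2_x$.

\begin{lemma}\label{Lspace}
Assume that the phases \eqref{Theta} satisfy \eqref{phase} at every scale.

(a) If $f,f'$ lie in the unit balls of spaces $W_{N'}$ with $N'\sim N$, then
\[
\|f\|_{L^\infty H^1}+\|f\|_{L^6}\lesssim1,\qquad
\|f\|_{L^4}^2\lesssim\nu^{-1/2},\qquad
\big\||D|^{1/2}(f\overline{f'})\big\|_{L^2}\lesssim\mathfrak l .
\]

(b) If $a$ is admissible, then
$\|\G_az\|_{W_N}+\|\G_az\|_{\Sigma_N}\lesssim\mathfrak l\|z\|_{V^2}$.

(c) If $M=\lambda N\ge2^{12}N$, then in $M$-units, on $M$-intervals contained
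in $I$, we have
$\|gf\|_{L^2}\lesssim\lambda^\de\|g\|_{\Sigma_N}\|f\|_{W_M}$.
\end{lemma}

\begin{proof}
The linear bounds in (a) follow from Lemma \ref{Lwave} (a) and H\"older's
inequality in time. The bilinear bound is clear if one factor is of the type
$r$, so it suffices to consider two waves. Use a Whitney decomposition of the
pairs of frequencies into squares $Q\times Q'$ of side $\Delta\ge\nu$, stopped
at $\Delta\approx\nu$. Let $h_\Delta$ be the contribution of the squares of
side $\Delta$. Then $\|h_\Delta\|_{L^2}\lesssim\Delta^{-1/2}$. This follows
from Lemma \ref{Lwave} (b), or at the last scale from
$|I|^{1/2}\le\nu^{-1}$ and
$\|\G_a\zeta_Q\|_{L^\infty}\lesssim\Delta^{1/2}\|\zeta_Q\|$.

Next, $\px\G_a=\G_a\px+\G_{a'}$, and in $\px h_\Delta$ we may subtract the
center of $Q$ from both frequencies. The same bounds and admissibility then
give $\|\px h_\Delta\|_{L^2}\lesssim\Delta^{1/2}$. Interpolating and summing
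over $\Delta$ proves (a).

For (b), use \eqref{atoms} and Lemma \ref{Lwave} (c). Keep the first
$O(\mathfrak l)$ atoms for $W_N$, and the first $O(\mathfrak l+\log\lambda)$
atoms for $\Sigma_N$. The rest is negligible. For (c), expand the amplitude in
a Fourier series in $\xi$, and bound $gr$ using $\|g\|_{L^\infty}$.
\end{proof}

Until the end of section \ref{apriori} we assume \eqref{small} and work on an
interval $[0,T']\subset[0,T]$. On it we make the following bootstrap
assumptions, for all $N$ and all $N$-intervals $I$:
\begin{gather}
\|S_Nu\|_{L^\infty L^2}\le2\ep,\label{H1}\\
|\Psi(t,x)-\Psi(t',x)|\le1+|t-t'|^{1/2}\quad\text{for }t,t'\in I,\label{H2}\\
\|(U,\mu)\|_{N,I}:=\|P_N^+U_{N_1}\|_{W_N}+\|U_N\|_{\Sigma_N}
+\|\mu_N\|_{L^2_{t,x}}\le\mathfrak l^2\ep .\label{H3}
\end{gather}
The first two imply \eqref{phase}.

\section{Multilinear estimates}\label{multi}

Start with a function $\ep^{-1}U_{N'}$, $N'\sim N$, or with a function of
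bounded norm in $W_N$ whose spectrum lies in a fixed compact subset of
$(0,\infty)$. We call a \emph{field} anything obtained from it by translations,
complex conjugation, and fixed multipliers in $\A^0$. A field is \emph{high} if
its spectrum avoids a fixed neighborhood of $0$.

\begin{lemma}\label{Lprod}
If $f$ is a high field and $g,g'$ are fields, then
\[
\|fg\|_{L^2}\lap\nu^{-1/2},\qquad \|fgg'\|_{L^2}\lap1 .
\]
If the absolute values of the frequencies of $f$ and $g$ are separated by a
fixed distance, then $\|fg\|_{L^2}\lap1$.
\end{lemma}

\begin{proof}
If $N\lesssim1$, then $|I|\lesssim1$ and there is nothing to prove. Otherwise
use \eqref{change} and \eqref{H3}. The positive frequency part of a high field
is a finite sum of functions of norm $\lap1$ in spaces $W_{N'}$, $N'\sim N$.
Its negative frequency part is the conjugate of such a sum. So if all the
factors are high, the bounds follow from Lemma \ref{Lspace} (a).

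For a small fixed dyadic $c$, the function $\chi(D/c)g$ is a superposition of
translates of $\ep^{-1}U_{2cN}$, plus mean flows of total norm $\lap1$ in
$L^2_{t,x}$. Thus $\|f\chi(D/c)g\|_{L^2}\lap1$ by Lemma \ref{Lspace} (c). In
this case we bound $g'$ in $L^\infty$.
\end{proof}

In particular, consider a product of fields, two of which are high. Its
$L^1_{t,x}$ norm is $\lap\nu^{-1}$ if it has four factors, and
$\lap\nu^{-1/2}\le\ep^{-1}$ if it has more.

\begin{lemma}\label{Lquart}
Let $m\in\A^1$ vanish on $\mathcal D$ and near $\mathcal H$, and assume that two
of the $|\xi_j|$ are $\gtrsim1$ on its support. Then for any four fields
\[
\Lambda_m(f_1,f_2,f_3,f_4)=E+\px E',\qquad \|E\|_{L^1_{t,x}}\lap1 .
\]
Here $E'$ is a superposition, of total mass $\lap1$, of products of four fields
with frequencies close to the support of $m$.
\end{lemma}

\begin{proof}
Localize $m$ near a point. If $\xi\neq0$ there, divide by $\xi$. If $\xi=0$ and
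the point is not in $\mathcal D\cup\mathcal H$, then no three of the $|\xi_j|$
are equal. The factors then form two separated pairs, and Lemma \ref{Lprod}
applies.

Near $(a,-a,a,-a)$, use \eqref{had} with the forms $\xi_1+\xi_2$,
$\xi_3+\xi_2$ and $\xi_3+\xi_4$. This reduces the problem to a product
$\px p\cdot q$, where $p$ and $q$ are products $f\overline{f'}$ as in Lemma
\ref{Lspace} (a). Decompose $p$ and $q$ into dyadic pieces of frequency
$\Delta\gtrsim\nu$, the first piece containing all lower frequencies. Each
piece has $L^2$ norm $\lap\Delta^{-1/2}$. The claim follows from
\[
\px p\cdot q=\sum_\Delta\big(\px p_\Delta\cdot q_{\ge\Delta}
-p_\Delta\,\px q_{<\Delta}\big)+\px\sum_\Delta p_\Delta q_{<\Delta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lforce}
We have $F_N=F_N'+\px F_N''$, where both functions have spectrum in $[-2,2]$
and
\begin{equation}\label{force}
\|F_N'\|_{L^1_{t,x}}\lap\ep^4,\qquad
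\|gF_N''\|_{L^1_{t,x}}\lap\ep^3\|g\|_{\Sigma_N}.
\end{equation}
In addition,
\begin{equation}\label{mass}
\partial_t\rho_N+\px\big(k_**\Lambda_j(U_N)+j'\big)=E,\qquad
\|E\|_{L^1_{t,x}}\lap\ep^4,
\end{equation}
where $j'$ is a superposition, of total mass $\lap1$, of products of at least
three translates of functions $U_{N'}$, $N'\sim N$.
\end{lemma}

\begin{proof}
Let $M=\lambda N>ZN$. We first work in $M$-units on an $M$-interval. By Lemmas
\ref{Lren} and \ref{Lquart},
$S_N\mathcal E_M=S_N(E_M+\px E_M')$, where $E_M$ is a sum of forcing terms and
a function with $L^1$ norm $\lap\ep_M^4$. We claim that
\begin{equation}\label{flux}
\|gS_NE_M'\|_{L^1}\lap\lambda^\de\ep_M^3\|g\|_{\Sigma_N}.
\end{equation}
Each product in $E_M'$ has two factors of frequency $\ge2^{-9}$. Pair one of
them with $g$ and use Lemma \ref{Lspace} (c). If at least three factors remain,
Lemma \ref{Lprod} bounds their product in $L^2$. In a cubic term we may assume
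$|\xi|\le2^{-19}$ because of $S_N$. The largest and the smallest of the
$|\xi_j|$ are then separated, and we pair $g$ with the middle factor. This
proves \eqref{flux}.

Put $F_N'=-\sum S_NE_M$ and $F_N''=-\sum S_NE_M'$. Return to $N$-units and sum
over $O(\lambda^\beta)$ intervals. Up to logarithms and forcing terms, the
contributions of $M$ to the two bounds in \eqref{force} are
\begin{equation}\label{sums}
\begin{split}
\lambda^\beta\lambda^{\al-1}\ep_M^4&\le\lambda^{-\beta}\lambda^{2\sigma-\al}\ep^4,\\
\lambda^\beta\lambda^{\al-3/2+\de}\ep_M^3&\le\lambda^{-\beta}\lambda^{\sigma-1+\de}\ep^3 .
\end{split}
\end{equation}
Both are summable, even without the factor $\lambda^{-\beta}$. This proves the
bound on $F_N''$. A forcing term at scale $M$ therefore has $L^1$ norm at most
$C\ep_M\|F'_{M'}\|_{L^1}+C\mathfrak l^C\ep_M^4$, with $M'\sim M$. The supremum
of $\mathfrak l^{-C}\ep^{-4}\|F_N'\|_{L^1}$ over all $N$ and $I$ is finite, by
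rapid decay. So the first term can be absorbed, and \eqref{force} follows. The
same decomposition, applied to $\rho_N$, gives \eqref{mass}.
\end{proof}

Taking for $g$ a translate of the kernel of $S_{2N}$ and using Lemma
\ref{Lwave} (c), we also obtain
\begin{equation}\label{prim}
\sup_x\int_I|\px^{-1}F_N(t,x)|\,dt\lap\ep^3 .
\end{equation}

\section{The gauge transform}\label{gauge}

For $g\ge0$, write $\OO(g)$ for a function or amplitude which, together with
its $\xi$-derivatives, is bounded by the convolution of $g$ with a measure of
bounded mass. By Fourier expansion in $\xi$, $|\G_{\OO(g)}z|$ is bounded by a
superposition of functions $g^y|\G z^{y'}|$. Let $\ell_*=|\ell|+\varsigma$.
Then $\ell_*\lesssim\ep$, and for every atom $\zeta$
\begin{equation}\label{ell}
\|\ell_*^y\,\G\zeta\|_{L^2}\lap\ep .
\end{equation}
Indeed, up to mean flows $\ell=\chi(2^{13}D)U_{2^{-12}N}$, so this follows from
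\eqref{H3} and \eqref{vs}. It is trivial if $N\lesssim1$. Consequently, any
amplitude with $a=\OO(1)$ and $\px a=\OO(\ell_*)$ is a bounded multiple of an
admissible one.

For $m\in C_c^\infty$ and $b=\OO(\ell_*)$ we have
$m(D)\G_{1+b}=\G_a$, where
\begin{equation}\label{calc}
a=m(\xi)(1+b)+\big(m(\xi+D)-m(\xi)\big)(i\Theta+b)+\OO(\ell_*^2).
\end{equation}
To see this, write $m(D)$ as a convolution, expand
$e^{i\Theta(x-y)-i\Theta(x)}$ to first order, and use $\px\Theta=\OO(\ell_*)$.
In particular $m(D)\G_{1+b}=\G m(D)+\G_{\OO(\ell_*)}$.

For $|\eta|\le2^{-12}$ and $\xi\in[1/32,32]$ define
\[
\theta(\eta,\xi)=-\frac{\eta\xi}{\Omega(\eta,\xi)},\qquad
b=\frac{\theta(D,\xi)-\theta(0,\xi)}{D}\,\ell .
\]
Then $\theta$ and its $\xi$-derivatives are in $\A^1$,
$\theta(0,\xi)=-\xi/v(\xi)$, and $b=\OO(\ell_*)$. By \eqref{Phi},
\[
\Gamma:=\partial_t\Psi+|D|^\al\ell=\Gamma_2+\chi(2^{13}D)\px^{-1}F_{N_2},
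\qquad \Gamma_2=-\tfrac12\chi(2^{13}D)(U_{ZN_2}^2).
\]
Let $P$ be a real smooth multiplier supported in $[1/32,32]$ and equal to $1$
on $[1/20,20]$.

\begin{lemma}\label{Lwkb}
Let $\zeta$ be an atom and $f=P\G_{1+b}\zeta$. If $g$ is a field with spectrum
in $|\xi|\ge2^{-10}$, then, with $\LL f$ computed between the jumps of $\zeta$,
\[
\big\|g\,\big(\LL f+\ell\px f-P\Lambda_{i\theta}(\Gamma_2,f)\big)\big\|_{L^1_{t,x}}
\lap\ep^2 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{calc} with a smooth truncation of $\omega$. It gives
\[
\LL f+\ell\px f=P\G_a\zeta+[\ell\px,P]\G_{1+b}\zeta,
\]
where
\[
a=\big(\partial_t-i\omega(\xi+D)+i\omega(\xi)\big)(i\Theta+b)+i\xi\ell
+ib\,\partial_t\Theta+\OO(\ell_*^2).
\]
Now $i\Theta+b=i\theta(D,\xi)\Psi+i(\xi/v)\Psi_0(x-vt)$. The contribution of
$\Psi$ is $i\theta(D,\xi)\Gamma-i\xi\ell$, by the definition of $\theta$. The
function $\Psi_0(x-vt)$ is annihilated by $\partial_t+v\px$, so only its second
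derivative contributes. Therefore
\[
a=i\theta(D,\xi)\Gamma+\Gamma\,\OO(\ell_*)+\OO(\ell_*^2+\varsigma N^{-\al-1}).
\]
The commutator annihilates functions with spectrum in $[1/16,16]$. By
\eqref{calc} we may thus replace $\G_{1+b}$ in it by $\G_{\OO(\ell_*^2)}$.

We multiply by $g$ and estimate. The terms with $\ell_*^2$ are $\lap\ep^2$, by
\eqref{ell} and Lemma \ref{Lprod}. The term with $\varsigma N^{-\al-1}$ is
$O(\varsigma)$. The terms containing $F_{N_2}$ are $\lap\ep^3$, by
\eqref{force} and Lemma \ref{Lspace} (b). The terms $\Gamma_2\OO(\ell_*)$ are
$\lap\ep^3$, because $\|g\Gamma_2^y\|_{L^2}\lap\ep^2$. Finally, expand
$\theta$ in a Fourier series in $\xi$ and use \eqref{calc}. This shows that
$\G_{i\theta(D,\xi)\Gamma_2}\zeta$ and $\Lambda_{i\theta}(\Gamma_2,f)$ differ
by terms of this last type.
\end{proof}

Let $\chi_1$ be smooth, real, supported in $[1/8,8]$ and equal to $1$ on
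$[1/6,6]$. Define
\begin{equation}\label{coef}
\mathfrak g(\xi)=\xi^{1-\al}\Big(\frac1{\al+1}-\frac1{2^{\al+1}-2}\Big),\qquad
\mathcal Q_\Theta(z,\zeta)=\int|\G z|^2\G z\,\overline{\G\zeta}\,dx .
\end{equation}
Since $\al>1$, we have $\mathfrak g>0$. This is the defocusing sign, which also
governs the modulational stability of small periodic waves \cite{Jo}.

\begin{proposition}\label{Pblock}
There is a function $z$, with spectrum in $[1/8,8]$, which has the following
properties on each $N$-interval.

(a) $\|z\|_{V^2}\lesssim\ep$ and $\LL z=E_0+E_1$, where
\[
\|E_0\|_*\lap\ep^{1+2\de},\qquad \|E_0\|_{L^2_{t,x}}+\|E_1\|_*\lap\ep^3 .
\]

(b) $\chi_1(D)U_{N_1}=\G z+r$, where
$\|r\|_{L^2_{t,x}}\lap\ep^{1+\de}$ and
$r=\ep\sum_{N'\sim N}\OO(|U_{N'}|)$.

(c) For every atom $\zeta$ with spectrum in $[1/5,5]$,
\[
\Big|\int_I\langle\LL z,\zeta\rangle+i\mathcal Q_\Theta(z,\mathfrak g(D)\zeta)\,dt\Big|
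\lap\ep^3 .
\]
\end{proposition}

\begin{proof}
Let $U^\sharp=U_{N_2}-\ell$. At frequencies in $[1/64,64]$, equation
\eqref{UN} reads
\[
\LL U_{N_1}+\px(\ell U_{N_2})+\tfrac12\px(U^\sharp)^2=F_{N_1}.
\]
Let $B$ be the bilinear multiplier with symbol $\xi/(2\Omega)$, cut off
smoothly outside $\xi\in[1/64,64]$ and supported in $\xi\in[1/128,128]$. This
symbol is smooth at the frequencies of $U^\sharp$. Adding
$B(U^\sharp,U^\sharp)$ to $U_{N_1}$ removes the term
$\frac12\px(U^\sharp)^2$. As in Step 3 of Lemma \ref{Lren}, a cubic correction
$B'$ then removes the cubic terms for which $(\xi_1,\xi_2,\xi_3,-\xi)$ is near
$\mathcal H$. Put
\[
w=U_{N_1}+B(U^\sharp,U^\sharp)+B',\qquad z=\chi_1(D)\G_{1+b}^*Pw .
\]
For an atom $\zeta$ and $f=P\G_{1+b}\chi_1(D)\zeta$ we have
\[
\langle\LL z,\zeta\rangle=\langle\LL w+\px(\ell w),f\rangle
+\langle w,\LL f+\ell\px f\rangle .
\]
Apply Lemma \ref{Lwkb} to the second term. By \eqref{force}, the terms
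containing some $F_{N'}$ have integral $\lap\ep^3$. By Lemma \ref{Lprod}, so do
the terms of degree at least four in the $U_{N'}$. Up to such errors, and for
a single $U=U_{N'}$, the right-hand side equals
$\langle\Lambda_m(U,U,U),f\rangle$. The symbol $m$ is in $\A^1$. It vanishes
near $\mathcal H$, since in the term coming from $\Gamma_2$ two frequencies
have sum at most $2^{-12}$ in absolute value. Part (a) follows from Lemma
\ref{Lprod} and \eqref{duh}.

By \eqref{phase} and integration by parts in $\xi$, the kernel of
$\G\chi_1(D)\G_{1+b}^*-\chi_1(D)$ is bounded by
\[
C(1+|x-y|)^{-10}\Big(\Big|\int_y^x\ell_*\Big|+\OO(\ell_*)(y)\Big).
\]
Hence $|r|$ is bounded by a superposition of translates of $\ell_*^y|Pw|$,
$|B|$ and $|B'|$. Part (b) follows from Lemma \ref{Lprod}.

To prove (c) we evaluate $m$ on $\mathcal D$. Take
$U=ae^{i\xi x}+\bar ae^{-i\xi x}$ with $\xi\in[1/6,6]$, and compute the
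coefficient of $|a|^2ae^{i\xi x}$. The terms with a factor $\ell$ contribute
nothing. The term $2B(U^\sharp,\LL U^\sharp)$ contributes
\[
2\cdot\frac{\xi}{2\Omega(-\xi,2\xi)}\cdot(-i\xi)=\frac{i\xi^{1-\al}}{2^{\al+1}-2}.
\]
Since $\Gamma_2=-|a|^2$, the gauge term contributes
$i\theta(0,\xi)=-i\xi^{1-\al}/(\al+1)$. The sum is $-i\mathfrak g(\xi)$.

If $\zeta$ has spectrum in $[1/5,5]$, then by \eqref{calc} and \eqref{ell} we
may cut off $f$ smoothly to $[1/6,6]$, with an error $\lap\ep$ in $L^2_{t,x}$.
Lemma \ref{Lquart} then allows us to replace $\Lambda_m(U)$ by
$-i\mathfrak g(D)(|\chi_1(D)U|^2\chi_1(D)U)$. Finally, we replace
$\chi_1(D)U$ by $\G z$ and $\mathfrak g(D)f$ by $\G\mathfrak g(D)\zeta$. These
differences are $\lap\ep$ in $L^2_{t,x}$, and we bound the other three factors
in $L^6$.
\end{proof}

\section{Proof of Proposition \ref{P1}}\label{apriori}

We improve the bootstrap assumptions. By Proposition \ref{Pblock} and Lemmas
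\ref{Lspace} (b) and \ref{Lprod},
\begin{equation}\label{impr}
\|P_N^+U_{N_1}\|_{W_N}+\|\mu_N\|_{L^2_{t,x}}\lesssim\mathfrak l\ep .
\end{equation}

{\bf Step 1: the bound $\|U_N\|_{\Sigma_N}\lesssim\mathfrak l\ep$.}
Let $M=\lambda N$, and assume first that $\lambda$ exceeds a large constant
$\lambda_0$. Work in $M$-units on an interval which is both an $N$-interval and
an $M$-interval. Let $a=M^{1/2-\al}A_N$. Let $f=P\G_{1+b}\zeta$ be as in Lemma
\ref{Lwkb} at scale $M$, with $\zeta$ a free solution of norm $1$. We estimate
\[
\mathfrak b=\sup_y\|U_N^yf\|_{L^2}^2 .
\]
By Lemmas \ref{Lwkb} and \ref{Lprod}, the density
$\varrho=\operatorname{Re}(\bar fDf)$ satisfies
\[
\|\partial_t\varrho+\px(\jmath+\ell\varrho)\|_{L^1_{t,x}}\lesssim1 .
\]
Here $\jmath$ is a sesquilinear expression in $f$, with a smooth symbol equal
to $\xi v(\xi)>0$ on the diagonal. Differentiate
$\iint_{x'<x}\rho_N^y(x')\varrho(x)\,dx'dx$ in time and use \eqref{mass}. If
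$j_N$ denotes the total flux in \eqref{mass}, the result is
\begin{equation}\label{mor}
\Big|\iint\rho_N^y(\jmath+\ell\varrho)-j_N^y\varrho\,dx\,dt\Big|\lesssim a^2 .
\end{equation}

The terms of degree $\ge3$ in $\rho_N$ and $j_N$ contribute
$O(\lambda^{2\de}a^2)$. Here we use \eqref{H3} for two factors, and a third
factor supplies $\ep_N$, which absorbs the logarithms. The quadratic part of
$j_N$ is $\lambda^{-\al}\OO(U_N^2)$ and contributes
$O(\lambda^{-\al}\mathfrak b)$. Let $\rho\ge0$ be the quadratic part of
$\rho_N$. The term $\rho^y\ell\varrho$ contributes $O(\ep_0\mathfrak b)$. With
$n=(\xi v)^{1/2}$ we have $\jmath=|n(D)f|^2+\px\OO(|f|^2)$, while
$\px\rho=\lambda^{-1}\OO(U_N^2)$. Finally $U_N^2=\OO(\rho)$ and
$f=\OO(|n(D)f|)$, because of the restrictions on the spectra. So \eqref{mor}
gives
\[
\mathfrak b\lesssim\sup_y\iint\rho^y|n(D)f|^2
\lesssim\lambda^{2\de}a^2+(\lambda^{-1}+\ep_0)\mathfrak b,
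\]
and hence $\mathfrak b\lesssim\lambda^{2\de}a^2$. Since
$\G\zeta-f=\G_{\OO(\ep_M)}\zeta$, assumption \eqref{H3} allows us to replace
$f$ by $\G\zeta$.

Now let $2^{12}\le\lambda<\lambda_0$. If $M\le\lambda_0$ the bound is trivial.
Otherwise write $U_N$ as $U_{M/\lambda_0}$ plus $O(1)$ differences
$U_K-U_{K/2}$. By \eqref{change},
\begin{equation}\label{tele}
U_K-U_{K/2}=P_KU_{2^{10}K}+\text{projections of mean flows of scale}\sim K .
\end{equation}
The required bound follows from the first case, \eqref{impr} and Lemma
\ref{Lwave} (c).

{\bf Step 2: the phase.} Let $R=1+|t-t'|\le2\nu^{-2}$. The part of $\Psi$ with
frequencies $\gtrsim1/R$ is $O(\ep R^{1/2})$. For the remaining part we
integrate \eqref{Phi} in time and use \eqref{prim}. This gives
\[
|\Psi(t,x)-\Psi(t',x)|\lesssim\ep R^{1/2}+\ep^2R\lesssim\ep^{2\de}R^{1/2},
\]
which improves \eqref{H2}.

{\bf Step 3: the mass.} Let $N\ge\kappa$. Then
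$\ep/\ep_0=\kappa^{-\sigma}N^{-\beta}$, so $TN^{\al+1}\le(\ep/\ep_0)^{-5}$.
Thus $[0,T']$ is a union of $O(\ep^{-1-4\de})$ $N$-intervals. By \eqref{mass},
$\int\rho_N\,dx$ varies by $\lap\ep^{3-4\de}$. By \eqref{fixed},
$\int\rho_N\,dx=\|S_Nu\|_{L^2}^2+O(\ep^3)$. This proves \eqref{energy} on
$[0,T']$. It also improves \eqref{H1} for all $N$, since
$\|S_Nu\|_{L^2}\le\|S_\kappa u\|_{L^2}$ for $N<\kappa$.

{\bf Step 4: continuation.} Suppose that the improved bounds hold on $[0,T']$,
or that $T'=0$. We claim that \eqref{H1}--\eqref{H3} hold on
$[0,T'+h]\cap[0,T]$, where $h>0$ depends on $u$ but not on $T'$. This is clear
for \eqref{H1}. In the original units, $\partial_t\Phi_N$ is then bounded in
$L^\infty$ and $\partial_tU_N$ in $L^2$, uniformly in $N$. This gives
\eqref{H2}.

On $[T',T'+h]$ the functions $P_N^+U_{N_1}$ and $\mu_N$ have $L^2_{t,x}$ norm
at most $\ep$, by their rapid decay in $N$. So we can treat $P_N^+U_{N_1}$ as a
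function of the type $r$. Writing $U_N(t)=U_N(T')+\int_{T'}^t\partial_tU_N$ and
using Lemma \ref{Lwave} (c), we get $\|U_N\|_{\Sigma_N}\lesssim\ep$ there. This
gives \eqref{H3}. After finitely many steps we reach $T$, and the proposition
is proved. \qed

\section{Stability of the integrable flow}\label{model}

In this section $s$ is an auxiliary time variable, and $\|\cdot\|_2$ is the
Hilbert--Schmidt norm. Let $q\in L^2$ have compact spectrum. On
$L^2(\R:\mathbb C^2)$ consider the self-adjoint operator
\[
L=\begin{pmatrix}D&q\\ \bar q&-D\end{pmatrix},\qquad W_s=e^{isL}=W_s^0+K_s,
\]
where $W_s^0$ is the group for $q=0$. For $s>0$, the first row of the $n$-th
term in the Dyson series of $W_s\psi$ is
\begin{equation}\label{dyson}
i^n\int_{s_0+\dots+s_n=s,\ s_j\ge0}
q(x_1)\bar q(x_2)q(x_3)\cdots\psi_*(x_{n+1})\,ds_0\cdots ds_{n-1}.
\end{equation}
Here $x_j=x+s_0-s_1+\dots\pm s_{j-1}$, and $\psi_*$ is $\psi_1$ for even $n$
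and $\psi_2$ for odd $n$. The second row and the case $s<0$ are analogous. Thus
the kernel of $K_s$ is supported in the strip $|x-y|\le|s|$ and is continuous
there. If $\mathsf c$ interchanges the two components, then
\begin{equation}\label{symm}
\mathsf c\,\overline{W_s}\,\mathsf c=W_{-s}.
\end{equation}

Let $\varkappa$ be bounded and compactly supported, with
$\varkappa(-s)=-\overline{\varkappa(s)}$ and $\int s^2|\varkappa|\,ds\lesssim1$.
Let $\mathsf H$ multiply the kernel of an operator by $\sgn(x-y)$. Define
\[
\mathsf F=-\frac12\int\sgn(s)\varkappa(s)W_s\,ds,\qquad
\mathsf P=\mathsf H\mathsf F,\qquad X(q)(x)=4i\,\mathsf F_{12}(x,x).
\]
The operator $\mathsf F$ is self-adjoint and commutes with $L$, and its
off-diagonal entries have continuous kernels. The operator $\mathsf P$ is
bounded and skew-adjoint. For any kernel $Y$,
\begin{equation}\label{comm}
[L,Y]_{12}=-i(\partial_x-\partial_y)Y_{12}+q(x)Y_{22}-Y_{11}q(y),
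\end{equation}
and similarly for $[L,Y]_{21}$. The diagonal entries of $[L,Y]$ involve only
the derivative $\partial_x+\partial_y$, which commutes with $\mathsf H$. It
follows that $[\mathsf P,L]$ is multiplication by the off-diagonal matrix with
entries $X(q)$ and $\overline{X(q)}$. So $\partial_tq=X(q)$ is the Lax equation
$\partial_tL=[\mathsf P,L]$.

By \eqref{dyson}, $X=X_1+X_3+\cdots$, where
\begin{equation}\label{X}
\begin{split}
X_1(q)&=\int\varkappa(s)q(x+s/2)\,ds,\\
X_3(q)&=-\int\varkappa(s)\int_0^{s/2}\!\!\int_0^{s/2}
q(x+a)\bar q(x+a-b)q(x+s/2-b)\,da\,db\,ds .
\end{split}
\end{equation}
In general $X_{2n+1}$ is a superposition of products of $2n+1$ translates of
$q$ and $\bar q$, of total mass at most $\int|\varkappa|\,s^{2n}\,ds$.

\begin{proposition}\label{Pstab}
Let $q,p:[0,T]\to L^2$ be piecewise absolutely continuous, with spectra in a
compact set, and let $\|q\|_{L^\infty L^2}\le\gamma$. Let $\mathcal R$ be the sum
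of $\|\partial_tq-X(q)\|_{L^1L^2}$ and the norms of the jumps of $q$. Let
$\mathcal R'$ be the sum of $\|\partial_tp-X'(q)p\|_{L^1L^2}$ and the norms of
the jumps of $p$. If $J\ge1+\gamma^4T$ and $J\mathcal R\le\gamma$, then
\[
\|p\|_{L^\infty L^2}\lesssim J\big(\|p(0)\|_{L^2}+\mathcal R'\big).
\]
\end{proposition}

\begin{proof}
Let $\partial_p$ denote differentiation with respect to $q$ in the direction
$p$. Let $V=\partial_pL$ and $\tau=J\gamma^{-2}$. Define
\[
\Xi_s=\Xi_s[p]=W_s^*\partial_pW_s=i\int_0^sW_r^*VW_r\,dr,\qquad
\NN^2=\frac1\tau\int e^{-|s|/\tau}\|\Xi_s\|_2^2\,ds .
\]
The operator $\Xi_s$ is skew-adjoint. We show that $\NN$, which is a norm of
$p$ depending on $q$, is almost conserved.

{\bf Step 1: comparison with $L^2$.} With different potentials
$q_1,\dots,q_n$, the $n$-th Dyson term has Hilbert--Schmidt norm at most
$|s|^{n/2}\prod\|q_j\|_{L^2}$, with equality if $n=1$. Indeed, its kernel is
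half an integral over a set of measure at most $|s|^{n-1}$. Apply the
Cauchy--Schwarz inequality, and take $(s_0,x_1,\dots,x_n)$ as variables. Thus
for $|s|\le s_*:=(10\gamma)^{-2}$ and $e\in L^2$,
\begin{equation}\label{short}
\|\Xi_s\|_2\approx|s|^{1/2}\|p\|_{L^2},\qquad
\|\partial_e\Xi_s\|_2\lesssim|s|\,\|e\|_{L^2}\|p\|_{L^2}.
\end{equation}
Since $\Xi_{s+r}=\Xi_s+W_s^*\Xi_rW_s$, the function $\|\Xi_s\|_2$ is even and
subadditive. Therefore
\begin{equation}\label{equiv}
\|\Xi_s\|_2\lesssim(1+|s|/\tau)\NN,\qquad
\|p\|_{L^2}\lesssim\gamma\NN\lesssim J\|p\|_{L^2}.
\end{equation}

{\bf Step 2: dependence on $q$.} Write $s=kr$ with $|r|\le s_*$ and
$k\lesssim1+\gamma^2|s|$. The same identity gives
\[
\partial_e\Xi_s=\sum_{j<k}W_{jr}^*(\partial_e\Xi_r)W_{jr}
+\sum_{j<k}\big[\Xi_s-\Xi_{(j+1)r},\,W_{jr}^*\Xi_r[e]W_{jr}\big].
\]
By \eqref{short} and \eqref{equiv}, this has norm
$\lesssim J(1+|s|/\tau)^2\gamma^{-1}\|e\|_{L^2}\NN$. Hence
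\begin{equation}\label{pert}
|\partial_e\NN|\lesssim J\gamma^{-1}\|e\|_{L^2}\,\NN .
\end{equation}

{\bf Step 3: an identity for the exact flow.} Let $\partial_t$ denote, in this
step and the next, the derivative in the direction $(X(q),X'(q)p)$. Then
$\partial_tW_s=[\mathsf P,W_s]$. With $\mathsf P'=\partial_p\mathsf P$ we get
\[
\partial_t\Xi_s=[\mathsf P,\Xi_s]+W_s^*\mathsf P'W_s-\mathsf P' .
\]
Since $W_s\Xi_sW_s^*=-\Xi_{-s}$, it follows that
$\partial_t\NN^2=4\tr(Y\mathsf P')$, where
\[
Y=\frac1\tau\int e^{-|s|/\tau}\Xi_s\,ds .
\]
Let $B=i\tau^{-2}\int\sgn(s)e^{-|s|/\tau}\Xi_s\,ds$. Then
$\|Y\|_2+\tau\|B\|_2\lesssim\NN$. From $[L,\Xi_s]=V+i\partial_s\Xi_s$ and
integration by parts in $s$ we obtain
\begin{equation}\label{YB}
[L,Y]=2V+B,\qquad [L,B]=-\tau^{-2}Y .
\end{equation}
By \eqref{comm} and \eqref{YB}, $Y_{12}$ has one-sided traces on the line $x=y$.
By \eqref{symm} and skew-adjointness, $Y_{12}(x,y)=-Y_{12}(y,x)$, so these
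traces are opposite. The same holds for $Y_{21}$. The off-diagonal entries of
$\mathsf HY$ therefore have no jump, and
\begin{equation}\label{HY}
[L,\mathsf HY]=\mathsf HB .
\end{equation}

For a bounded operator $A$ define
\[
\mathsf DA=-\frac i2\int\sgn(s)\varkappa(s)\int_0^sW_{s-r}AW_r\,dr\,ds .
\]
Then $\mathsf P'=\mathsf H\mathsf DV$ and $\mathsf D[L,A]=[\mathsf F,A]$. Also
$\tr(A\,\mathsf HA')=-\tr(\mathsf HA\cdot A')$ for Hilbert--Schmidt operators.
Using \eqref{YB} and \eqref{HY},
\begin{align*}
2\tr(Y\mathsf P')&=-\tr\big(\mathsf HY\cdot([\mathsf F,Y]-\mathsf DB)\big)\\
&=\tr\big(Y[\mathsf F,\mathsf HY]\big)-\tr(Y\,\mathsf H\mathsf DB)
=\tr\big(Y(\mathsf D\mathsf H-\mathsf H\mathsf D)B\big).
\end{align*}
The value of $W_{s-r}AW_r$ at $(x,y)$ involves only values $A(x',y')$ with
$|x-x'|+|y-y'|\le|s|$. In the last commutator $x-y$ and $x'-y'$ have opposite
signs, so both are at most $|s|$ in absolute value. Let
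$|A|_\sharp^2=\operatorname{ess\,sup}_h\int|A(y+h,y)|^2\,dy$. We conclude that
\begin{equation}\label{near}
|\partial_t\NN^2|\lesssim\int s^2|\varkappa(s)|\,ds\;|Y|_\sharp|B|_\sharp .
\end{equation}

{\bf Step 4: the kernels near the diagonal.} We claim that
\begin{equation}\label{sharp}
|Y|_\sharp+\tau|B|_\sharp\lesssim\gamma\NN .
\end{equation}
Let $s>0$; the case $s<0$ is symmetric. Since $W_s$ is unitary,
\[
K_s^*K_s=-W_s^{0*}K_s-K_s^*W_s^0 .
\]
The $(1,1)$ entry of $W_s^{0*}K_s$ is $K_{s,11}(x-s,y)$. It is supported in
$x\ge y$, and its adjoint is supported in $x\le y$. As $x\downarrow y$, only the
term $n=2$ of \eqref{dyson} survives, and it tends to
$-\frac12\int_{y-s}^y|q|^2$. The $(2,2)$ entry is similar, and the kernel of
$K_s^*K_s$ is continuous. Hence
\[
\int|K_s(x,y)|^2\,dx=\frac12\int_{y-s}^{y+s}|q|^2\le\gamma^2 .
\]
Now $\Xi_s=W_s^{0*}\partial_pW_s+K_s^*\partial_pW_s$. Each diagonal entry of the
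first term vanishes on one side of $x=y$. The kernel of the second term is
bounded by $\gamma\|\partial_pW_s(\cdot,y)\|_{L^2}$. As $\Xi_s$ is skew-adjoint,
its diagonal entries satisfy $|\Xi_{s,jj}|_\sharp\le\gamma\|\Xi_s\|_2$. This
proves \eqref{sharp} for the diagonal entries.

For the off-diagonal entries, fix $x+y$ and regard \eqref{comm} and \eqref{YB}
as differential equations in $h=x-y\neq0$. On an interval of length
$\gamma^{-2}$, the Cauchy--Schwarz inequality gives
\[
\sup_h|Y_{12}|\lesssim\gamma\|Y\|_{L^2_h}+\gamma^{-1}\|B\|_{L^2_h},\qquad
\sup_h|B_{12}|\lesssim\gamma\|B\|_{L^2_h}+\gamma^{-1}\tau^{-2}\|Y\|_{L^2_h}.
\]
We take $L^2$ norms in $x+y$ and use $\tau^{-1}\le\gamma^2$. This proves
\eqref{sharp}. By \eqref{near},
\[
|\partial_t\NN|\lesssim\gamma^2\tau^{-1}\NN\le T^{-1}\NN .
\]

{\bf Step 5: conclusion.} For the given curves put $e=\partial_tq-X(q)$ and
$e'=\partial_tp-X'(q)p$. By Step 4, \eqref{pert} and \eqref{equiv},
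\[
\frac{d\NN}{dt}\lesssim\big(T^{-1}+J\gamma^{-1}\|e\|_{L^2}\big)\NN
+J\gamma^{-1}\|e'\|_{L^2}.
\]
Jumps are treated in the same way, along line segments. Gronwall's inequality
and \eqref{equiv} complete the proof.
\end{proof}

\section{Proof of Proposition \ref{P2}}\label{last}

Now $\kappa=1$ and $\ep=\ep_0N^{-\beta}$. Since $4\beta\le\al+1$, every
$N$-interval is a $K$-interval for $K\le N$. At scale $N$ we divide the time
interval into $J=\lceil N^{\al+1}\nu^2\rceil$ $N$-intervals. By \eqref{delta},
\begin{equation}\label{J}
J\ep\lesssim\ep^{6\de}.
\end{equation}

Join $\phi$ to $\phi'$ by a line segment. All data on it satisfy \eqref{small},
so the results of sections \ref{spaces}--\ref{apriori} hold, with the second
choice of $\Psi_0$. By the usual energy estimates, the solutions depend
smoothly on the parameter of the segment. A dot denotes the derivative in this
parameter. We take $\dot\Phi^0=(iD)^{-1}(\phi'-\phi)$, so that $\dot\Psi_0=0$.
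Fix a point of the segment, and use the norms attached to that solution. Let
\[
d_0=\ep_0^{-1}\|\phi-\phi'\|_{H^{-\sigma}},\qquad
d=\sup_{N,I}\big(\|(\dot U,\dot\mu)\|_{N,I}+\|\dot\Phi_N\|_{L^\infty_{t,x}}\big),
\]
each term being computed in $N$-units. As in Step 4 of section \ref{apriori},
$d$ is finite. We will show that $d\lesssim d_0$. In the original units this
gives $\|\dot U_N\|_{L^2}\lesssim N^{\al-1/2}d_0$, while \eqref{fixed} gives
$\|S_K(u-U_N)\|_{L^2}\lesssim K^{1/2}N^{2\sigma-\al}$. The proposition follows
by integration along the segment.

{\bf Step 1: differentiated estimates.} The function $d^{-1}\dot U_{N'}$ has
all the properties of a field. The terms estimated in sections \ref{multi} and
\ref{gauge} are multilinear in the $U_{N'}$ and $F_{N'}$, apart from
exponentials of the phase. Differentiating $e^{i\Theta}$ inserts
$i\dot\Theta=\OO(d)$. Since $\px\dot\Theta=\OO(|\dot\ell|)$, this is $O(d)$
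times an admissible amplitude. The derivative of a remainder $\OO(\ell_*^k)$ is
$(d/\ep)\,\OO((\ell_*+\ep|\dot\ell|/d)^k)$.

Consequently, the bounds in Lemmas \ref{Lforce} and \ref{Lwkb}, in
\eqref{prim}, and in Proposition \ref{Pblock} hold for the differentiated
quantities, with the same proofs and with an additional factor $d/\ep$. The only
place where distant scales are summed is \eqref{sums}. There the additional
factor is $d/\ep_M=\lambda^\beta d/\ep$, and we saw that the sums still
converge. The same rule applies to all the estimates in Steps 2--4 below.

At $t=0$, differentiating the fixed point equation \eqref{mu} gives
$\|\dot U_N(0)\|_{L^2}\lesssim\ep d_0$ and
$\|\dot\mu_N(0)\|_{L^1}\lesssim\ep^2d_0$. Thus
\begin{equation}\label{init}
\|\dot z(0)\|_{L^2}\lesssim\ep(d_0+d).
\end{equation}

{\bf Step 2: removing the phase from the cubic term.} Let
$\Psi_1=\chi(2^{20}ND)\Phi^0$ and $\varphi=\px\Psi_1$. Split
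\[
\Theta=\Theta^0+\Theta^1,\qquad \Theta^1=-(\xi/v)(\Psi-\Psi_1).
\]
The phase $\Theta^0$ does not depend on the parameter and satisfies
\eqref{phase}. Since $\|\varphi\|_{L^2}\le\ep_0^2N^{1/2-\al}$ and
$t\le N^{\al+1}$,
\[
\Theta^0=\OO(\mathfrak c),\quad \mathfrak c=N^{1-\al/2},\qquad
\nabla_{t,x}\Theta^0=\OO(|\varphi|+\varsigma).
\]
We have $\mathfrak c\ep^2\le\ep^{3/4}$, because $\beta>2/5$. By Lemma
\ref{Lwave} (c) and \eqref{vs}, every normalized wave $f$ satisfies
\begin{equation}\label{cphi}
\mathfrak c\,\|(|\varphi|+\varsigma)^yf\|_{L^2}\lesssim N^{3(1-\al)/2+\de}\le1 .
\end{equation}

The phase $\Theta^1$ is $\OO(1)$. Indeed, by the primitive of \eqref{tele},
$\Phi_K-\Phi_{K/2}$ is $O(\ep_K)$ in $K$-units, hence $O((K/N)^{\al-1})$ in
$N$-units. The difference $\Phi_1-\Psi_1$ is bounded, by \eqref{Phi} and
\eqref{prim}. With alternating signs, Taylor's formula gives
\[
e^{i\sum\pm\Theta^1(t,x,\xi_j)}-1
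=(\xi_1-\xi_2)a_1+(\xi_3-\xi_2)a_2+(\xi_3-\xi_4)a_3,
\]
where $a_k=\OO(1)$ and $\px a_k=\OO(\ell_*+|\varphi|)$. Expand the $a_k$ in
Fourier series in the $\xi_j$. Then $\mathcal Q_\Theta-\mathcal Q_{\Theta^0}$
becomes a sum of integrals $\int\px(f_1\bar f_2)f_3\bar f_4\,dx$ with
$f_j\in W_N$, plus terms in which one factor has an amplitude $a'$ and so lies
in $L^2_{t,x}$. By Lemma \ref{Lspace} (a) we may replace $\Theta$ by $\Theta^0$
in Proposition \ref{Pblock} (c). We may also replace $z$ in $\mathcal Q$ by the
solution $z_I$ of $\LL z_I=E_0$ which equals $z$ at the left endpoint of $I$.
This is because $\|z-z_I\|_{V^2}\lap\ep^3$.

The phase $\Theta^0$ is large, and we remove it by a normal form. Let
$s_0=\sum\pm\xi_j$, $s_1=\sum\pm\omega(\xi_j)$ and
$\Upsilon=\sum\pm\Theta^0(t,x,\xi_j)$. On $s_0=0$, both $\Upsilon$ and $s_1$ are
smooth multiples of $(\xi_1-\xi_2)(\xi_3-\xi_2)$. For $s_1$ the quotient does
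not vanish, since $\omega''<0$ on $(0,\infty)$. Hence
\[
\Upsilon=r_0s_0+r_1s_1,\qquad r_k=\OO(\mathfrak c),\qquad
\nabla_{t,x}r_k=\OO(|\varphi|+\varsigma).
\]
For a symbol $r$, let $\mathcal Q[r]$ be the average over $\vartheta\in[0,1]$
of the form $\mathcal Q_{\vartheta\Theta^0}$ with $r$ inserted. Then
\[
\mathcal Q_{\Theta^0}-\mathcal Q_0=\mathcal Q[ir_0s_0]+\mathcal Q[ir_1s_1].
\]
In the first term we integrate by parts in $x$. This leaves a symbol
$\mathfrak c\,\OO(|\varphi|+\varsigma)$, whose contribution is $\lap\ep^3$ by
\eqref{cphi} and three $L^6$ bounds. The second term is the time derivative of
$\mathcal Q[r_1]$, up to a symbol of the same kind and terms in which one $z_I$
is replaced by $E_0$. The latter are $\lap\mathfrak c\ep^5$, by the $L^2$ bound
on $E_0$.

Define the cubic map $C$ by
$\langle C(z),\zeta\rangle=-i\mathcal Q[r_1](z,\mathfrak g(D)\zeta)$. We have
shown that, at frequencies in $[1/5,5]$,
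\begin{equation}\label{cubic}
\LL\big(z-C(z_I)\big)=-i\mathfrak g(D)(|z|^2z)+E,\qquad \|E\|_*\lap\ep^3 .
\end{equation}
By Lemma \ref{Lwave} (a), $C$ has norm $O(\mathfrak c)$ as a trilinear map on
$L^2_x$, and $\|C(z_I)\|_{L^2_{t,x}}\lap\mathfrak c\ep^3$.

{\bf Step 3: restriction to a band.} Choose a real
$\widetilde\omega\in C_c^\infty$ equal to $\omega$ on $[1/10,10]$, and write
$i\widetilde\omega(\xi)=\int\varkappa(s)e^{is\xi/2}\,ds$. We use the flow of
section \ref{model}, with $\varkappa$ truncated to $|s|\le\ep^{-1/2}$. The
truncation changes $X_1$ and $X_3$ by $O(\ep^{100})$, which is negligible since
$N^{\al+1}\le\ep^{-5}$. Apart from this, \eqref{X} shows that
$X_1=i\widetilde\omega(D)$, and that the symbol of $X_3$ equals
$i\widetilde\omega''(\xi)$ when all three frequencies equal $\xi$.

Since $\mathfrak g>0>\omega''$, we can define
\[
h=(-\mathfrak g/\omega'')^{1/2},\qquad y=h(D)z .
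\]
The symbols of $-ih(D)\mathfrak g(D)(|z|^2z)$ and $X_3(y)$ then agree on the
diagonal. By Lemma \ref{Lquart}, applied with the phase $0$, their difference
at frequencies in $[1/5,5]$ is $\lap\ep^3$ in the norm $\|\cdot\|_*$.

A smooth frequency cutoff would destroy this agreement, so we use a sharp one.
On each interval $I$, write $y$ by \eqref{atoms} as a sum of $O(\mathfrak l)$
multiples of atoms and an error $O(\ep^{100})$. Let $\mathfrak m_I(\xi)$ be the
sum of $|\widehat\zeta_j(\xi)|^2$ over all the free solutions that occur. Then
$\int\mathfrak m_I\lap\ep^2$. Define
\[
\mathcal M_I(a)=\sum_{\Delta}\Delta^{-1}\int_{|\xi-a|\le\Delta}\mathfrak m_I\,d\xi,
\]
where $\Delta$ is dyadic and $\nu\le\Delta\le16$. Then
$\int\mathcal M_I\,da\lap\ep^2$. So every interval of length $1/100$ contains a
point $a$ with $\sum_I\mathcal M_I(a)\lap J\ep^2$. Cover $[1/2,2]$ by $O(1)$
bands $[a_0,a_1]$ of length at most $1/20$ whose endpoints are such points. Fix
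one band. Let $\Pi$ be the projection onto it, and $\widetilde\Pi$ the
projection onto $[1/5,5]$. Put
$\mathcal M_I=\ep^2+\mathcal M_I(a_0)+\mathcal M_I(a_1)$. We claim that
\begin{equation}\label{cut}
\|\Pi X_3(y)-X_3(\Pi y)\|_*\lap\ep\mathcal M_I .
\end{equation}

It suffices to treat one cut point $a$ at a time. After testing against an
atom, we have integrals of products of four functions with
$\xi_1-\xi_2+\xi_3-\xi_4=0$, whose frequencies are not all on the same side of
$a$. Suppose that $\max|\xi_j-a|\approx\Delta\gg\nu$. Then one of
$|\xi_1-\xi_2|$ and $|\xi_3-\xi_2|$ is $\gtrsim\Delta$. After a division into
$O(1)$ intervals, Lemma \ref{Lwave} (b) applies to two pairs and gives a factor
$\Delta^{-1}$. For $\max|\xi_j-a|\lesssim\nu$, Bernstein's inequality gives the
factor $\nu|I|\le\nu^{-1}$. Two of the factors $y$ together contribute
$\lap\int_{|\xi-a|\le\Delta}\mathfrak m_I$. This proves \eqref{cut}. We used
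$\mathfrak m_I$ for only two factors. So the differentiated bound, with the
band held fixed, is $\lap d\,\mathcal M_I$, in agreement with Step 1.

{\bf Step 4: comparison with the integrable flow.} Let $c_I=\Pi h(D)C(z_I)$. By
\eqref{cubic} and \eqref{cut},
\[
\LL(\Pi y-c_I)=X_3(\Pi y)+E,\qquad \|E\|_*\lap\ep\mathcal M_I\lap\ep^2,
\]
and all the terms have spectrum in $[1/5,5]$. On $I$ put $q=\Pi y-c_I-r$, where
$r$ vanishes at the left endpoint and solves
\[
\LL r=\widetilde\Pi\big(X_3(\Pi y)-X_3(q)\big)+E .
\]
If $\|r\|_{V^2}\le\ep$, then placing two factors in $L^4L^\infty$ gives
\begin{equation}\label{lip}
\|X_3(\Pi y)-X_3(q)\|_{L^1L^2}
\lap\ep^2\big(\|c_I\|_{L^2_{t,x}}+\nu^{-1}\|r\|_{L^\infty L^2}\big).
\end{equation}
So $r$ exists by contraction, and $\|r\|_{V^2}\lap\ep\mathcal M_I$.

By construction $\LL q=\widetilde\Pi X_3(q)$. The term
$(1-\widetilde\Pi)X_3(q)$ is bounded by \eqref{lip}, since
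$(1-\widetilde\Pi)X_3(\Pi y)=0$. The sum $X_5(q)+X_7(q)+\cdots$ is
$\lap\ep^5$ in $L^1L^2$, as we see by placing four factors in $L^4L^\infty$.
The jump of $q$ at the right endpoint of $I$ is
$\lap\ep\mathcal M_I+\mathfrak c\ep^5$. Sum over $I$, and let $p=\dot q$. In the
notation of Proposition \ref{Pstab},
\[
\mathcal R\lap J\ep^3,\qquad \mathcal R'\lap J\ep^2d .
\]
By \eqref{J}, the proposition applies with $\gamma\approx\ep$, with
$T=N^{\al+1}$, and with $2J$ in place of $J$. Using \eqref{init},
\[
\|\dot q\|_{L^\infty L^2}\lap J\ep(d_0+d)+J^2\ep^2d\lesssim\ep^{6\de}(d_0+d).
\]
The functions $\dot c_I$ and $\dot r$ are $\lap\ep^{3/4}d$ in $L^\infty L^2$.
So $P_N^+\dot z$ obeys the same bound as $\dot q$. By Proposition \ref{Pblock}
(b) and \eqref{calc},
\begin{equation}\label{gain}
\|P_N\dot U_{N_1}\|_{L^\infty L^2}\lesssim\ep^\de(d_0+d).
\end{equation}

{\bf Step 5: conclusion.} Put $\mathfrak e=d_0+d$. At scale $1$ we have
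\[
\LL\dot U_1=-\px S_1(U_Z\dot U_Z)+\dot F_1 .
\]
Test this equation against step functions of time with values in $L^2$ and
bounded spectrum, using \eqref{force} and Lemma \ref{Lwave} (c). With
Gronwall's inequality, this shows that the $L^\infty L^2$ norm and the
$2$-variation of $\dot U_1$ are $O(\ep_0\mathfrak e)$. As in Lemma
\ref{Lspace} (b), it follows that
$\|\dot U_1\|_{\Sigma_1}\lap\ep_0\mathfrak e$. By \eqref{Phi} and \eqref{prim},
$\|\dot\Phi_1\|_{L^\infty}\lesssim\ep_0\mathfrak e$.

Sum \eqref{tele} over $K\le N$ and use \eqref{gain}. The change of units gives
the weight $(K/N)^{\al-1/2}$, so
$\|\dot U_N\|_{L^\infty L^2}\lesssim\ep^\de\mathfrak e$. Hence
$\|\dot z\|_{L^\infty L^2}\lesssim\ep^\de\mathfrak e$, and Proposition
\ref{Pblock} (a) gives $\|\dot z\|_{V^2}\lesssim\ep^\de\mathfrak e$. With $r$
now as in Proposition \ref{Pblock} (b),
\[
P_N^+\dot U_{N_1}=P_N^+\big(\G\dot z+\G_{i\dot\Theta}z+\dot r\big).
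\]
The first two terms are $\lap\ep^\de\mathfrak e$ in $W_N$ and in $\Sigma_N$, by
Lemma \ref{Lspace} (b). The functions $\dot r$ and $\dot\mu_{N'}$, $N'\sim N$,
are $\lap\ep^\de d$ in $L^2_{t,x}$, and they are sums of terms
$\OO(\ep|\dot U_{N''}|+d|U_{N''}|)$ with $N''\sim N$. The first property controls
their products with waves of scale $M\sim N$, and the second controls their
products with waves of larger scale. Therefore
\[
\|P_N^+\dot U_{N_1}\|_{W_N}+\|\dot\mu_N\|_{L^2_{t,x}}
+\|\dot U_N-\dot U_{N/2}\|_{\Sigma_N}
+\|\dot\Phi_N-\dot\Phi_{N/2}\|_{L^\infty}\lesssim\ep^{\de/2}\mathfrak e,
\]
where the last two terms are omitted if $N=1$. For the last term we used the
primitive of \eqref{tele}.

Finally, sum the last two bounds over the scales $K\le N$. The weights are
$(K/N)^{\al-1/2-\de}$ and $(K/N)^{\al-1}$, which are summable. We obtain
$d\lesssim\ep_0^{\de/2}(d_0+d)$. For small $\ep_0$ this gives $d\lesssim d_0$.
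This completes the proof of Proposition \ref{P2}, and with it the proof of
Theorem \ref{main}. \qed

\end{document}
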